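\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ass}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ball}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\pv}{\mathsf p}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Aronson Estimates for Differential Equations driven by Fractional Brownian Motion: Rough Case}
\author{Claude}
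\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider differential equations on $\R^N$ driven by a fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$. The vector fields are divergence free and their Lie brackets span $\R^N$ uniformly. No structure at infinity is assumed. We prove matching upper and lower bounds for the density of the solution, for all $t\ge1$ and all $x,y$. Although the noise spreads like $t^H$, the solution is diffusive: its density has Brownian heat kernel bounds for $|x-y|\le t$, and a Weibull profile of exponent $1+2H$ beyond. The proof rests on a reversible Markov structure hidden in the equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$, and let $V_1,\dots,V_d$ be vector fields on $\R^N$, bounded together with all their derivatives. The object of this article is the equation
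\begin{equation}\label{sde}
X_t=x+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad t\ge0,
\end{equation}
interpreted in the rough path sense \cite{FV10}. Under H\"ormander's condition, $X_t$ has a density $p(t,x,y)$ which is smooth in $y$ \cite{CHLT15}.

For uniformly elliptic vector fields and $t\le1$, Baudoin, Nualart, Ouyang and Tindel \cite{BNOT16} proved that
\[
p(t,x,y)\le \frac{C}{t^{NH}}\exp\Big(-\frac{|x-y|^{1+2H}}{Ct^{2H}}\Big).
\]
Geng, Ouyang and Tindel \cite{GOT20a} showed that $t^{-NH}$ is the correct order when $t$ is small and $|x-y|\le t^H$, and they treated the hypoelliptic case in \cite{GOT20b}. The exponent $1+2H$ goes back to Cass, Litterer and Lyons \cite{CLL13}. It cannot be improved: following an example of Boedihardjo and Geng \cite{BG24}, Boedihardjo, Geng and Wang \cite{BGW26} recently obtained $\PP(|X_1-x|>r)\ge c\exp(-Cr^{1+2H})$ under a noncommutativity condition on the vector fields.

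These results concern a bounded time interval. For Brownian motion there is also a global theory, which begins with Nash \cite{Na58} and Aronson \cite{Ar67}. By a theorem of Kusuoka and Stroock \cite{KS88}, if $H=1/2$ and the $V_i$ are divergence free and satisfy a uniform H\"ormander condition, then
\begin{equation}\label{KS}
\frac{1}{Ct^{N/2}}e^{-C|x-y|^2/t}\le p(t,x,y)\le\frac{C}{t^{N/2}}e^{-|x-y|^2/Ct},\qquad t\ge1.
\end{equation}
The proofs use the Markov property and a self-adjoint generator, and \eqref{sde} has neither. Extending the Kusuoka--Stroock program to fractional noise, as proposed in \cite{GOT20b}, therefore raises two questions.
\begin{itemize}
\item[Q1.] What is the order of $p(t,x,y)$ for large $t$? Is $t^H$ still the relevant scale?
\item[Q2.] Is there a two-sided estimate for all $x,y$, and how does it accommodate the non-Gaussian tails?
\end{itemize}

We answer both under the following assumption. For a word $I=(i_1,\dots,i_k)$, write $|I|=k$ and $V_{[I]}=[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]]$.

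\begin{ass}
The $C_b^\infty$ vector fields $V_1,\dots,V_d$ satisfy:
\begin{itemize}
\item[\rm(A1)] $\operatorname{div}V_i=0$ for every $i$;
\item[\rm(A2)] there are $l_0\ge2$ and $\Lambda>0$ such that $\sum_{2\le|I|\le l_0}\langle V_{[I]}(z),\theta\rangle^2\ge\Lambda|\theta|^2$ for all $z,\theta\in\R^N$.
\end{itemize}
\end{ass}

Condition (A2) is the uniform H\"ormander condition for the pair $(X,B)$. It is also a full rank version of the noncommutativity condition of \cite{BGW26}. Set
\[
\Psi(t,r)=\min\Big(\frac{r^2}{t},\frac{r^{1+2H}}{t^{2H}}\Big)=
\begin{cases}r^2/t,&r\le t,\\ r^{1+2H}/t^{2H},&r\ge t.\end{cases}
\]

\begin{thm}\label{main}
Let $H\in(1/4,1/2)$ and assume {\rm(A1)} and {\rm(A2)}. There is a constant $C$, depending only on $H$ and the vector fields, such that
\begin{equation}\label{eq:main}
\frac{1}{Ct^{N/2}}\,e^{-C\Psi(t,|x-y|)}\le p(t,x,y)\le\frac{C}{t^{N/2}}\,e^{-\Psi(t,|x-y|)/C}
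\end{equation}
for all $t\ge1$ and all $x,y\in\R^N$.
\end{thm}

Thus the Brownian estimate \eqref{KS} holds throughout the region $|x-y|\le t$, where the Hurst parameter affects only the constants.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main}:
\begin{itemize}
\item[\rm(i)] for every $k>0$, $\E|X_t-x|^k\asymp t^{k/2}$ uniformly in $t\ge1$ and $x$;
\item[\rm(ii)] if $N=2$, then $\int_1^\infty p(t,x,y)\,dt=\infty$;
\item[\rm(iii)] if $N\ge3$, then $\int_1^\infty p(t,x,y)\,dt\asymp(1+|x-y|)^{2-N}$, and $|X_t|\to\infty$ almost surely.
\end{itemize}
\end{cor}

\begin{rem}\label{ex}
Let $N\ge2$ and $d=2N$. With the convention $z_{N+1}=z_1$, take
\[
V_i=\partial_i,\qquad V_{N+i}=\ep\,a_i(z_{i+1})\,\partial_i,\qquad 1\le i\le N,
\]
where the $a_i\in C_b^\infty(\R)$ are arbitrary functions with $\inf(|a_i'|+|a_i''|)>0$. This system is uniformly elliptic and satisfies (A1). For $\ep=0$ the solution is a fractional Brownian motion, and $p(t,x,x)=ct^{-NH}$. For every $\ep\ne0$ condition (A2) holds, and $p(t,x,x)\asymp t^{-N/2}$. So the scale $t^H$ is destroyed by arbitrarily small perturbations, and (A2) cannot be replaced by ellipticity. Proposition \ref{elliptic} gives a bound under ellipticity in place of (A2).
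\end{rem}

\begin{rem}
The diffusive behavior does not extend to $H>1/2$. Take $a_i=\sin$ in Remark \ref{ex}. The flow preserves volume on the torus, so the average of $X_t-x$ over $x$ in a period cell equals $(B^1_t,\dots,B^N_t)$. Hence $\sup_x\E|X_t-x|^2\ge Nt^{2H}$. As for (A1), an assumption of this kind is needed already for $H=1/2$, to exclude an effective drift.
\end{rem}

The proof has three ingredients.

(i) For $H<1/2$, $B$ is a limit of sums of independent Ornstein--Uhlenbeck processes. Under (A1), the solution together with these processes is a \emph{reversible} diffusion. Ornstein--Uhlenbeck representations of $B$ are classical (see \cite{CC98} for a related one), and the one used here is an expression of the reflection positivity studied in \cite{JNO18}.

(ii) The dimension of this diffusion tends to infinity, its coefficients blow up, and the spectral gap of the hidden variables tends to zero. We therefore never wait for the hidden variables to mix. We move them along loops, and deduce that the Dirichlet form controls the variation of a function in space with the hidden variables held fixed.

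(iii) We adapt the methods of Nash \cite{Na58}, Fabes and Stroock \cite{FS86} and Davies \cite{Da87}, so that the noise is measured only through the displacement of the flow over unit time. Rough path theory bounds this displacement uniformly in the approximation.

Diffusive limits generated by fractional noise were found by Hairer and Li \cite{HL22} in a different setting, where the coefficients are driven by an independent, rapidly mixing process.

\medskip\noindent
\textbf{Organization of the article.} Section \ref{sec2} constructs the reversible diffusions and collects the rough path estimates. Section \ref{sec3} proves the comparison in (ii), then the upper bound, and then the lower bound.

\section{Preliminary results}\label{sec2}

The letters $c,C$ denote positive constants depending only on $H$ and the vector fields, unless stated otherwise. They never depend on the approximation parameter $n$ introduced below. We write $\ball(z,r)$ for a closed Euclidean ball, and $\Phi_t(z;h)$ for the solution of \eqref{sde} started at $z$ and driven by a Lipschitz path $h$.

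\subsection{Approximation by Ornstein--Uhlenbeck processes}

Since $2H<1$, there is a measure $\nu(d\lambda)=c_H\lambda^{-1-2H}d\lambda$ on $(0,\infty)$ such that
\[
t^{2H}=2\int_0^\infty(1-e^{-\lambda t})\,\nu(d\lambda).
\]
Fix $n\ge1$. For integers $-n^2\le j<n^2$, put $\lambda_j=2^{j/n}$ and $c_j=\nu([2^{j/n},2^{(j+1)/n}))$. With $\kappa^2=\nu([1,2))$ we have
\begin{equation}\label{block}
\sum_{j:\,2^k\le\lambda_j<2^{k+1}}c_j=\kappa^22^{-2Hk},\qquad 0\le k<n.
\end{equation}
Given independent $d$-dimensional Brownian motions $W^j$, let
\[
dY^j_t=-\lambda_jY^j_t\,dt+\sqrt{2\lambda_j}\,dW^j_t,\qquad Z_t=\sum_j\sqrt{c_j}\,(Y^j_t-Y^j_0).
\]
The process $Y=(Y^j)$ is reversible for the standard Gaussian measure $\gamma$. We write $\E_\eta$ when $Y_0=\eta$, and $\PP,\E$ when $Y_0$ has law $\gamma$.

Under $\PP$, the components of $Z$ are independent centered Gaussian processes with stationary increments. Their variance function $2\sum_jc_j(1-e^{-\lambda_jt})$ is increasing and concave, is at most $t^{2H}$, and converges to $t^{2H}$ as $n\to\infty$. By \cite[Theorem 2.2]{FGGR16}, their covariance has mixed $(1,\frac1{2H})$-variation, and hence two-dimensional $\frac1{2H}$-variation, at most $C|t-s|^{2H}$ on every square $[s,t]^2$.

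Fix $\pv\in(1/H,4)$ and put $q=(H+1/2)^{-1}$, so that $1/\pv+1/q>1$. Write $\|\mathbf w\|_{s,t}$ for the homogeneous $\pv$-variation norm of a geometric rough path $\mathbf w$ on $[s,t]$, and $T_h\mathbf w$ for its translate by $h$. We use the following standard facts.

\begin{itemize}
\item[(R1)] The lifts of the piecewise linear interpolations of $Z$ converge to its Stratonovich lift $\mathbf Z$, at a rate depending only on the above variation bound. Moreover $\E\|\mathbf Z\|_{s,t}^k\le C_k|t-s|^{kH}$ for all $k\geq 1$. See \cite[Chapter 15]{FV10} and \cite{FR14}. Since the finite dimensional laws of $Z$ converge to those of $B$, it follows that $\mathbf Z$ converges in law to the lift of $B$ on compact intervals.

\item[(R2)] A Cameron--Martin path $h$ of $Z$ of norm $s$ satisfies $\|h\|_{q\text{-var};[0,t]}\le Cst^H$ \cite[Theorem 1.1]{FGGR16}. For almost every path $\omega$, one has $\mathbf Z(\omega+h)=T_h\mathbf Z(\omega)$ for all such $h$ \cite[Chapter 15]{FV10}.

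\item[(R3)] Translation and the solution map are bounded and uniformly continuous on bounded sets, uniformly in the starting point \cite[Chapters 9 and 10]{FV10}.
\end{itemize}

Cut $[s,t]$ into successive maximal intervals on which $\|\mathbf w\|^{\pv}+\|h\|^q_{q\text{-var}}\le1$, and apply (R3) on each. This shows that during $[s,t]$ the flow driven by $T_h\mathbf w$ moves every point by at most
\begin{equation}\label{disp}
C\big(1+\|\mathbf w\|_{s,t}^{\pv}+\|h\|^q_{q\text{-var};[s,t]}\big).
\end{equation}

Let $\vp_{s,t}$ be the flow of the Stratonovich equation $dX=\sum_iV_i(X)\circ dZ^i$. It preserves Lebesgue measure by (A1). Set
\[
\xi_{s,t}=\sup_{z\in\R^N}|\vp_{s,t}(z)-z|.
\]
The next lemma is the argument of \cite{CLL13}, with the dependence on the time horizon made explicit.

\begin{lem}\label{borell}
Let $\tau\in[1/2,1]$, $m\ge1$ and $\Sigma_m=\sum_{k=0}^{m-1}\xi_{k\tau,(k+1)\tau}$. Then $\E e^{a\Sigma_m}\le e^{C_am}$ for every $a>0$, and
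\[
\PP(\Sigma_m\ge r)\le\exp\big(-c\,r^{1+2H}/m^{2H}\big)\qquad\text{for }r\ge Cm.
\]
\end{lem}

\begin{proof}
By (R1), the set of paths with $\sum_k\|\mathbf Z\|^{\pv}_{k\tau,(k+1)\tau}\le Cm$ has probability at least $1/2$. By Borell's inequality, outside an event of probability $e^{-s^2/2}$, the path $Z$ is the sum of an element of this set and a Cameron--Martin path of norm at most $s$. Since $Hq=1-q/2$ and $\|h\|^q_{q\text{-var}}$ is superadditive, (R2) and \eqref{disp} give
\[
\PP\big(\Sigma_m>C(m+s^qm^{1-q/2})\big)\le e^{-s^2/2},\qquad s\ge0.
\]
The tail bound follows because $2/q=1+2H$. The moment bound follows from Young's inequality $aCs^qm^{1-q/2}\le s^2/4+C_am$.
\end{proof}

Every $t\ge1/2$ can be written as $m\tau$ with $m=\lceil t\rceil$ and $\tau\in[1/2,1]$, and then $\xi_{0,t}\le\Sigma_m$.

\subsection{The reversible lift}

From now until Section \ref{end}, $X$ denotes the solution driven by $Z$. The pair $(X,Y)$ is a diffusion in the variables $(z,\eta)$, with semigroup
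\[
Q_tf(z,\eta)=\E_\eta f(\vp_{0,t}(z),Y_t).
\]
Let $\mu=dz\otimes\gamma(d\eta)$, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$. Put
\[
D_{ji}=\partial_{\eta^j_i}+\sqrt{c_j}\,V_i,\qquad
\Gamma(f,g)=\sum_{j,i}\lambda_j\,D_{ji}f\,D_{ji}g,\qquad
\cE(f)=\int\Gamma(f)\,d\mu,
\]
where $\Gamma(f)=\Gamma(f,f)$. We have $d(X,Y)=\sum_{j,i}D_{ji}(X,Y)\circ dY^j_i$. By (A1), the adjoint of $D_{ji}$ in $L^2(\mu)$ is $-D_{ji}+\eta^j_i$. The generator of $(X,Y)$ is therefore
\[
\sum_{j,i}\lambda_j\big(D_{ji}^2-\eta^j_iD_{ji}\big)=-\sum_{j,i}\lambda_jD_{ji}^*D_{ji}.
\]
The closure of $\cE$ on $C_c^\infty$ is a strongly local regular Dirichlet form \cite{FOT11}. Its diffusion solves the equation for $(X,Y)$, whose solution is unique and does not explode. Hence $Q_t$ is the self-adjoint semigroup associated with $\cE$. In particular, if $(X_0,Y_0)$ is distributed according to $f\mu$, then $(X_t,Y_t)$ is distributed according to $(Q_tf)\mu$.

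The following mixed norm plays the role of the $L^1$ norm:
\[
\bar f(\eta)=\int_{\R^N}|f(z,\eta)|\,dz,\qquad\|f\|_*=\|\bar f\|_{L^2(\gamma)}.
\]
As $\vp_{0,t}$ preserves volume, $\overline{Q_tf}(\eta)\le\E_\eta\bar f(Y_t)$. Thus $Q_t$ contracts $\|\cdot\|_*$ and preserves the inequality $\bar f\le1$.

Let $\cF_x$ be the set of bounded measurable $f\ge0$ such that $\bar f\le1$ and $f(z,\eta)=0$ for $z\notin\ball(x,1)$. It contains every bounded probability density on $\ball(x,1)$, viewed as a function of $z$ alone. If $(X_0,Y_0)$ is distributed according to the subprobability measure $f\mu$ with $f\in\cF_x$, then the law of $Y$ is dominated by $\PP$.

\section{Proof of main results}\label{sec3}

We estimate $\langle f,Q_tg\rangle$ for $f\in\cF_x$ and $g\in\cF_y$, uniformly in $n$, and pass to the limit at the end.

\subsection{Comparison of Dirichlet forms}

The form $\cE$ differentiates only in directions along which $z$ and $\eta$ move together. A loop brings $\eta$ back to its initial value, while (A2) ensures that $z$ has moved. By a \emph{loop} we mean a Lipschitz path $h:[0,1]\to\R^d$ with $h_0=h_1=0$.

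\begin{lem}\label{loops}
There are $r_0\in(0,1]$ and $\ell,c>0$ with the following property. For each closed orthant $O\subset\R^d$ there is a probability measure $\pi_O$, carried by loops with values in $O$ and $|\dot h|\le\ell$, such that for every $z$ the law of $\Phi_1(z;h)$ under $\pi_O$ dominates $c$ times Lebesgue measure on $\ball(z,r_0)$.
\end{lem}

\begin{proof}
We first ignore the orthant. Let $\mathcal K$ be the closure of the translates $V(z+\cdot)$, $z\in\R^N$, in $C^\infty_{\rm loc}$. This set is compact, and its elements satisfy (A2).

Fix $U\in\mathcal K$. The fields $\widetilde U_i=\partial_{\zeta_i}+U_i$ on $\R^N\times\R^d$ are bracket generating, since their brackets of length at least two are those of $U$. As in the proof of the Chow--Rashevskii theorem \cite[Section 3.2]{ABB20}, there are indices $i_1,\dots,i_{N+d}$ such that
\[
s\longmapsto e^{s_{N+d}\widetilde U_{i_{N+d}}}\circ\dots\circ e^{s_1\widetilde U_{i_1}}(0)
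\]
is a local diffeomorphism at some point $\hat s$. Let $h^s$ be the corresponding polygonal control, followed by the time reversal of the control with parameter $\hat s$. Then $s\mapsto(\Phi^U_1(0;h^s),h^s_1)$ is a local diffeomorphism at $\hat s$ and sends $\hat s$ to $0$. Here $\Phi^U$ is the solution map for $U$. The second component is affine in $s$, so it vanishes on an $N$-dimensional affine space $S$ through $\hat s$. For $s\in S$ the path $h^s$ is a loop, and $s\mapsto\Phi_1^U(0;h^s)$ is a local diffeomorphism from $S$ to $\R^N$ at $\hat s$.

By the inverse function theorem, there is a ball of $S$ around $\hat s$ which, for all $U'$ close to $U$, is mapped by $s\mapsto\Phi_1^{U'}(0;h^s)$ diffeomorphically and with bounded Jacobian onto a set containing a fixed ball around $0$. Choose $s$ uniformly in this ball of $S$. Cover $\mathcal K$ by finitely many such neighborhoods and average the resulting measures. This gives a measure $\pi$ with all the required properties except the orthant condition.

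The loops of $\pi$ are uniformly bounded, so there is $b\in O$ such that $b+h$ takes values in $O$ for all of them. Go from $0$ to $b$ along a segment, run $b+h$, and return along the segment. The new loop has solution map $E^{-1}\circ\Phi_1(\cdot;h)\circ E$, where $E=\exp(\sum_ib_iV_i)$ is Lipschitz and preserves volume. This gives $\pi_O$, after decreasing $r_0$ and increasing $\ell$.
\end{proof}

We single out $d$ directions among the hidden variables. Let $e_j=\sqrt{c_j}/\kappa$ if $1\le\lambda_j<2$, and $e_j=0$ otherwise. Then $\sum_je_j^2=1$ by \eqref{block}. For $b\in\R^d$ write $eb=(e_jb)_j$. Decompose $\eta=e\zeta+\eta'$ with $\zeta=\sum_je_j\eta^j$. Under $\gamma$, the vector $\zeta$ is standard Gaussian in $\R^d$ and independent of $\eta'$. The fields
\[
D_i=\sum_je_jD_{ji}=\partial_{\zeta_i}+\kappa V_i
\]
do not depend on $n$, and the Cauchy--Schwarz inequality gives $|Dw|^2\le\Gamma(w)$.

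For a weight $\rho$ on $\R^N$, define
\[
\cJ_\rho(w)(\eta)=\iint_{|z-z'|\le r_0}|w(z,\eta)-w(z',\eta)|^2\rho(z)\,dz\,dz'.
\]

\begin{prop}\label{compare}
Let $\rho>0$ be bounded, with $\log\rho$ $1$-Lipschitz. Let $\cG,\cG'$ be Borel sets such that $\eta+eb\in\cG'$ whenever $\eta\in\cG$ and $|b|\le\ell/\kappa$. Then, for $w$ in the domain of $\cE$,
\[
\int_{\cG}\cJ_\rho(w)\,d\gamma\le C\int_{\R^N\times\cG'}\Gamma(w)\,\rho\,d\mu.
\]
\end{prop}

\begin{proof}
By density we may assume $w\in C_c^\infty$. It suffices to integrate over those $\eta\in\cG$ for which $-\zeta$ lies in a given orthant $O$. For a loop $h$ of $\pi_O$, put
\[
M^h_s(z,\eta)=\big(\Phi_s(z;h),\,\eta+eh_s/\kappa\big).
\]
Then $\frac d{ds}w\circ M^h_s=\kappa^{-1}\dot h_s\cdot(Dw)\circ M^h_s$, and $M_1^h$ leaves $\eta$ unchanged. Lemma \ref{loops} gives
\[
\cJ_\rho(w)(\eta)\le C\int\pi_O(dh)\int_0^1ds\int_{\R^N}|Dw|^2\big(M^h_s(z,\eta)\big)\rho(z)\,dz.
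\]
The map $M_s^h$ preserves Lebesgue measure, and $\rho(z)\le C\rho(\Phi_s(z;h))$. Since $\zeta\cdot h_s\le0$, we have $|\eta+eh_s/\kappa|^2\le|\eta|^2+\ell^2/\kappa^2$. So the Gaussian density at $\eta$ is at most $C$ times its value at $\eta+eh_s/\kappa$. Integrating in $\eta$ and changing variables completes the proof.
\end{proof}

\subsection{Upper bounds for the density}

\begin{prop}\label{nash}
For $t\ge1/2$ and $f\in L^2(\mu)$, we have $\|Q_tf\|\le Ct^{-N/4}\|f\|_*$.
\end{prop}

\begin{proof}
Let $\hat u(\theta,\eta)$ be the Fourier transform of $u$ in $z$. Proposition \ref{compare}, with $\rho=1$ and $\cG$ the whole space, gives
\begin{equation}\label{low}
\iint\min(|\theta|^2,1)\,|\hat u|^2\,d\theta\,d\gamma\le C\cE(u).
\end{equation}

By (A2), the $C_b^\infty$ fields $D_i$ satisfy a uniform H\"ormander condition on $\R^{N+d}$. H\"ormander's subelliptic estimate \cite{Ho67} provides $\ep\in(0,1]$ such that
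\[
\|g\|_{H^\ep(\R^{N+d})}^2\le C\int\big(|Dg|^2+g^2\big)\,dz\,d\zeta,\qquad g\in C_c^\infty(\R^{N+d}).
\]
The constant is global, because Kohn's proof \cite{Ko73} uses only the spanning constant and bounds on finitely many derivatives of the fields. Fix $\eta'$ and take $g=u\,e^{-|\zeta|^2/4}$. Integration by parts gives
\[
\int|Du|^2e^{-|\zeta|^2/2}\,dz\,d\zeta=\int\Big(|Dg|^2+\Big(\frac{|\zeta|^2}4-\frac d2\Big)g^2\Big)dz\,d\zeta.
\]
After integrating in $\eta'$ we obtain, first for $u\in C_c^\infty$ and then on the domain of $\cE$,
\begin{equation}\label{high}
\iint|\theta|^{2\ep}|\hat u|^2\,d\theta\,d\gamma\le C\big(\cE(u)+\|u\|^2\big).
\end{equation}

Let $a>0$. The frequencies $|\theta|\le1/a$ contribute at most $Ca^{-N}\|u\|_*^2$ to $\|u\|^2$. For the remaining frequencies, use \eqref{high} when $a$ is small enough for the term $\|u\|^2$ to be absorbed, and \eqref{low} otherwise. This yields the Nash inequality
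\[
\|u\|^2\le C\max(a^2,a^{2\ep})\,\cE(u)+Ca^{-N}\|u\|_*^2.
\]
Suppose $\|f\|_*\le1$ and let $m(t)=\|Q_tf\|^2$. Then $m'=-2\cE(Q_tf)$ and $\|Q_tf\|_*\le1$. Choosing $a$ with $Ca^{-N}=m/2$, we get
\[
m'\le-c\,m\min\big(m^{2/N},m^{2\ep/N}\big).
\]
Hence $m(1/4)\le C$. From then on $m'\le-cm^{1+2/N}$, and the claim follows.
\end{proof}

Write $\chi_x(z)=|z-x|$.

\begin{lem}\label{tail}
Let $b:[0,\infty)\to[0,\infty)$ be nondecreasing, $f\in\cF_x$, $g\in\cF_y$ and $s\ge1$. Then
\[
\langle b(\chi_x)Q_sf,Q_sg\rangle\le Cs^{-N/2}\,\E\big[b(1+\xi_{0,s})^2\big]^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $b$ is bounded. The left side equals $\langle Q_{s/2}(b(\chi_x)Q_sf),Q_{s/2}g\rangle$. By Proposition \ref{nash}, it is at most $Cs^{-N/2}\|b(\chi_x)Q_sf\|_*$. Since $\overline{Q_sf}\le1$, the Cauchy--Schwarz inequality in $z$ gives
\[
\|b(\chi_x)Q_sf\|_*^2\le\int b(\chi_x)^2\,Q_sf\,d\mu\le\E\big[b(1+\xi_{0,s})^2\big].\qedhere
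\]
\end{proof}

Davies' method \cite{Da87} cannot be applied to the generator, because $\Gamma(\chi_x)$ blows up with $n$. We perturb a transition operator instead, as is done for Markov chains \cite{HS93}.

\begin{lem}\label{davies}
For $t\ge1/2$, $0\le\alpha\le1/2$ and $f\ge0$,
\[
\|e^{\alpha\chi_x}Q_tf\|\le e^{C\alpha^2t}\|e^{\alpha\chi_x}f\|.
\]
\end{lem}

\begin{proof}
Let $\chi$ be a bounded $1$-Lipschitz function of $z$, let $\tau\in[1/2,1]$, and write $Q=Q_\tau$, $\xi=\xi_{0,\tau}$. By iteration and monotone convergence, it suffices to show that $e^{\alpha\chi}Qe^{-\alpha\chi}$ has norm at most $1+C\alpha^2$.

\emph{Step 1.} Consider the positivity preserving operator $Sg(\eta)=\E_\eta[e^\xi g(Y_\tau)]$. Reversing time replaces $\vp_{0,\tau}$ by its inverse, which has the same $\xi$. So $S$ is symmetric with respect to $\gamma$. For nonzero $g$ with $0\le g\le1$, let $a_k=\|S^kg\|_{L^2(\gamma)}$. By symmetry, the Markov property and Lemma \ref{borell},
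\[
a_k^2\le a_{k-1}a_{k+1},\qquad a_k^2\le\int S^{2k}1\,d\gamma=\E e^{\Sigma_{2k}}\le e^{2Ck}.
\]
Hence $a_1/a_0\le\liminf_k(a_k/a_0)^{1/k}\le e^C$, and $\|S\|\le e^C$.

Now consider any operator of the form $f\mapsto\E_\eta[\Theta(z)f(\vp_{0,\tau}(z),Y_\tau)]$, where $\Theta$ is random and $|\Theta|\le e^\xi$. By Minkowski's inequality and preservation of volume, the $L^2(dz)$ norm of the image at $\eta$ is at most $Sg(\eta)$, where $g(\eta)=\|f(\cdot,\eta)\|_{L^2(dz)}$. So this operator has norm at most $\|S\|$ on $L^2(\mu)$.

\emph{Step 2.} Put $\Delta=\chi(z)-\chi(\vp_{0,\tau}(z))$. Then $|\Delta|\le\xi$ and $|e^{\alpha\Delta}-1-\alpha\Delta|\le C\alpha^2e^\xi$. By Step 1,
\[
e^{\alpha\chi}Qe^{-\alpha\chi}=Q+\alpha P+\alpha^2P_\alpha,\qquad P=\chi Q-Q\chi,\qquad\|P\|+\|P_\alpha\|\le C.
\]
Let $f$ be real with $\|f\|=1$, and put $\sigma=\|f-Qf\|$. Since $0\le Q\le1$ as an operator, $\|Qf\|^2\le1-\sigma^2$. Since $P$ is antisymmetric, $\langle Qf,Pf\rangle=\langle Qf-f,Pf\rangle\le C\sigma$. Therefore
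\[
\|e^{\alpha\chi}Qe^{-\alpha\chi}f\|^2\le1-\sigma^2+C\alpha\sigma+C\alpha^2\le1+C'\alpha^2.\qedhere
\]
\end{proof}

\begin{lem}\label{weighted}
For $f\in\cF_x$, $s\ge1$ and $0\le\alpha\le1/2$, we have $\|e^{\alpha\chi_x}Q_sf\|\le Cs^{-N/4}e^{C\alpha^2s}$.
\end{lem}

\begin{proof}
Let $\cN(s,\alpha)=s^{N/4}\|e^{\alpha\chi_x}Q_sf\|$. Lemma \ref{tail} with $g=f$ and $b(r)=e^r$, together with Lemma \ref{borell}, gives $\cN\le C$ for $s\le4$. Lemma \ref{davies} then gives $\cN\le Cs^{N/4}e^{C\alpha^2s}$ for all $s\ge1$. In particular,
\[
\log\cN(s,\alpha)\le C_1(1+\alpha^2s)\qquad\text{if }s\le4\text{ or }\alpha\ge1/4.
\]
In the remaining case, Lemma \ref{davies} and the Cauchy--Schwarz inequality give
\[
\cN(s,\alpha)\le Ce^{C\alpha^2s}\cN(s/4,\alpha)\le Ce^{C\alpha^2s}\cN(s/4,0)^{1/2}\cN(s/4,2\alpha)^{1/2}.
\]
By Proposition \ref{nash}, $\cN(s/4,0)\le C$. After increasing $C_1$ we thus have
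\[
\log\cN(s,\alpha)\le C_1(1+\alpha^2s)+\tfrac12\log\cN(s/4,2\alpha).
\]
The substitution $(s,\alpha)\mapsto(s/4,2\alpha)$ preserves $\alpha^2s$ and reaches the first case in finitely many steps. Hence $\log\cN(s,\alpha)\le2C_1(1+\alpha^2s)$.
\end{proof}

\begin{prop}\label{upper}
For $t\ge2$, $f\in\cF_x$ and $g\in\cF_y$, we have $\langle f,Q_tg\rangle\le Ct^{-N/2}e^{-c\Psi(t,|x-y|)}$.
\end{prop}

\begin{proof}
Let $r=|x-y|$. We have $\langle f,Q_tg\rangle=\langle Q_{t/2}f,Q_{t/2}g\rangle$ and $\chi_x+\chi_y\ge r$. So at each point $\chi_x\ge r/2$ or $\chi_y\ge r/2$, and Lemma \ref{tail} gives
\[
\langle f,Q_tg\rangle\le Ct^{-N/2}\,\PP(1+\xi_{0,t/2}\ge r/2)^{1/2}.
\]
By Lemma \ref{borell}, this proves the claim for $r\ge A_0t$, where $A_0$ is a large constant. For $r\le A_0t$, Lemma \ref{weighted} gives
\[
\langle f,Q_tg\rangle\le e^{-\alpha r}\|e^{\alpha\chi_x}Q_{t/2}f\|\,\|e^{\alpha\chi_y}Q_{t/2}g\|\le Ct^{-N/2}e^{-\alpha r+C\alpha^2t}.
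\]
We take $\alpha=cr/t$ with $c$ small.
\end{proof}

\subsection{Lower bounds for the density}

For $R\ge1$ and $a\in\R^N$, consider the probability density
\[
\rho_a(z)=c_NR^{-N}\exp\big(-\sqrt{1+|z-a|^2/R^2}\big).
\]
It satisfies $|\nabla\log\rho_a|\le1/R$ and $|\nabla^2\sqrt{\rho_a}|\le C\sqrt{\rho_a}/R^2$. Nash's argument follows the average of $\log Q_sf$ against such a weight. Since $\cE(\sqrt{\rho_a})$ blows up with $n$, we use instead the weight $\psi_a^2$, where
\[
\psi_a=Q_1\sqrt{\rho_a}.
\]
We write $\Var_a(w)(\eta)$ for the variance of $w(\cdot,\eta)$ under $\rho_a(z)\,dz$.

\begin{lem}\label{dress}
{\rm(i)} Uniformly in $R\ge1$ and $a$,
\[
\cE(\psi_a)\le\frac C{R^2},\qquad\|\psi_a^2-\rho_a\|_{L^1(\mu)}\le\frac CR,\qquad\|\nabla_a(\psi_a^2-\rho_a)\|_{L^1(\mu)}\le\frac C{R^2}.
\]
{\rm(ii)} There is a set $\cG$, independent of $a$, with $\gamma(\cG^c)\le C/R$, such that for all $w$ in the domain of $\cE$,
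\[
\int_{\cG}\Var_a(w)\,d\gamma\le CR^2\int\Gamma(w)\,\psi_a^2\,d\mu.
\]
\end{lem}

\begin{proof}
(i) Let $g\in L^2(\R^N)$ satisfy $|\nabla g|\le\beta\sqrt{\rho_a}$. With $\xi=\xi_{0,1}$, we have $|g\circ\vp_{0,1}-g|\le\beta\xi e^\xi\sqrt{\rho_a}$. The spectral theorem and Lemma \ref{borell} give
\[
\|g-Q_1g\|^2+\cE(Q_1g)\le2\langle g,g-Q_1g\rangle=\E\int|g\circ\vp_{0,1}-g|^2\,dz\le C\beta^2.
\]
Apply this to $\sqrt{\rho_a}$ with $\beta=1/R$, and to the components of $\nabla_a\sqrt{\rho_a}$ with $\beta=C/R^2$. Since $\|\psi_a\|\le1$ and $\|\nabla_a\psi_a\|\le1/R$, the three bounds follow by the Cauchy--Schwarz inequality.

(ii) Let $k$ be a smooth probability density supported in $\ball(0,r_0)$. For $g\in L^2(\R^N)$,
\[
|g-k*g|^2(z)+|\nabla(k*g)|^2(z)\le C\int_{\ball(z,r_0)}|g(z')-g(z)|^2\,dz'.
\]
The density $\rho_a$ is log-concave, so it satisfies a Poincar\'e inequality \cite{Bo99}, with constant $CR^2$ by scaling. Applying it to $k*g$ with $g=w(\cdot,\eta)$, we obtain
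\begin{equation}\label{poinc}
\Var_a(w)\le CR^2\cJ_{\rho_a}(w).
\end{equation}

Let $\cG'=\{\eta:\E_\eta\xi_{0,1}\le R\}$. By Jensen's inequality, $\psi_a^2\ge\rho_a\exp(-\E_\eta\xi_{0,1}/R)\ge c\rho_a$ on $\R^N\times\cG'$. Starting $Y$ from $\eta+eb$ instead of $\eta$, with the same Brownian motions, adds to $Z$ a path of length at most $\kappa|b|$. So \eqref{disp} gives
\[
\E_{\eta+eb}\,\xi_{0,1}\le C\big(1+\E_\eta\|\mathbf Z\|_{0,1}^{\pv}\big),\qquad|b|\le\ell/\kappa.
\]
Let $\cG$ be the set of $\eta$ for which the right side is at most $R$. By (R1), $\gamma(\cG^c)\le C/R$. The claim now follows from \eqref{poinc} and Proposition \ref{compare}.
\end{proof}

The usual chaining argument for off-diagonal lower bounds would require estimates uniform in $\eta$. We avoid it by letting the center of the weight travel from $x$ to $y$. Put $\delta=1/20$.

\begin{prop}\label{spread}
For every $A\ge1$ there are $K,L_0\ge1$ with the following property. Let $t\ge4$ and $r=|x-y|\le At$, and take $R=K\sqrt t$ and $L=L_0(1+r^2/t)$. If $f\in\cF_x$ and $\int f\,d\mu\ge1-\delta$, then
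\[
(\rho_y\mu)\big\{Q_tf\ge t^{-N/2}e^{-L}\big\}\ge3/4.
\]
\end{prop}

\begin{proof}
In this proof, constants do not depend on $A$, $K$ or $L$. Set
\[
U_s=t^{N/2}Q_sf,\qquad F(u)=\log\Big(1+\frac{e^Lu}{1+u}\Big),\qquad w_s=F(U_s).
\]
Then $0\le w_s\le L+1$, and $w_s$ lies in the domain of $\cE$. Since $e^F$ is concave, $F''\le-(F')^2$.

Let $a(s)=x$ for $s\le t/2$, and let $a(s)$ move from $x$ to $y$ at constant speed during $[t/2,t]$. Its speed $v=v(s)$ is $0$ or $2r/t$. Define
\[
G(s)=\int w_s\,\psi_{a(s)}^2\,d\mu,\qquad\cV(s)=\int_{\cG}\Var_{a(s)}(w_s)\,d\gamma.
\]
We have $0\le G\le L+1$. By Lemma \ref{dress}(i),
\begin{equation}\label{Grho}
\Big|G(s)-\int w_s\,\rho_{a(s)}\,d\mu\Big|\le CL/K.
\end{equation}

\emph{Step 1: a differential inequality.} The function $\psi=\psi_{a(s)}$ is bounded and lies in the domain of $\cE$. We may therefore test the equation for $U$ against $F'(U)\psi^2$. The chain rule gives
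\begin{align*}
G'&=\int\big(-F''(U)\Gamma(U)\psi^2-2\psi\,\Gamma(w,\psi)\big)d\mu+\int w\,\partial_s\psi^2\,d\mu\\
&\ge\frac12\int\Gamma(w)\psi^2\,d\mu-2\cE(\psi)+\int w\,\partial_s\psi^2\,d\mu.
\end{align*}
In the last integral, replace $\psi^2$ by $\rho=\rho_{a(s)}$. By Lemma \ref{dress}(i), the error is at most $CLv/R^2$. Since $\int\partial_s\rho\,dz=0$ and $|\partial_s\rho|\le v\rho/R$,
\[
\Big|\int w\,\partial_s\rho\,d\mu\Big|\le\frac vR\int\Var_{a(s)}(w)^{1/2}\,d\gamma\le\frac vR\,\cV^{1/2}+\frac{CLv}{R^2},
\]
where the last term accounts for $\cG^c$. By Lemma \ref{dress} and Young's inequality,
\begin{equation}\label{Gprime}
G'\ge\frac{c\,\cV}{R^2}-\frac C{R^2}-Cv^2-\frac{CLv}{R^2}.
\end{equation}

\emph{Step 2: a time at which $G$ is large.} Integrate \eqref{Gprime} over $[t/4,t/2]$, where $v=0$. We find $s_0$ in this interval with $\cV(s_0)\le CK^2L$. Let $u=Q_{s_0}f$.

Since $\bar u\le1$ and $\int\bar u\,d\gamma\ge1-\delta$, we have $\bar u\ge1/2$ outside a set of $\gamma$-measure at most $2\delta$. By Lemma \ref{weighted} with $\alpha=t^{-1/2}$ and Markov's inequality, outside another set of measure at most $\delta$,
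\[
\int e^{2\chi_x/\sqrt t}\,u(z,\eta)^2\,dz\le Ct^{-N/2}.
\]
Fix $\eta$ outside both sets. For every Borel set $S\subset\R^N$,
\begin{equation}\label{mass}
\int_Su(z,\eta)\,dz\le C\Big(t^{-N/2}\int_Se^{-2\chi_x/\sqrt t}\,dz\Big)^{1/2}.
\end{equation}
For a large constant $C_1$, the mass of $u(\cdot,\eta)$ outside $\ball(x,C_1\sqrt t)$ is thus at most $1/8$. For a small constant $c_*$, so is the mass on the part of this ball where $U_{s_0}<c_*$. The rest of the ball carries mass at least $1/4$. By \eqref{mass} it has Lebesgue measure at least $ct^{N/2}$, and hence $\rho_x$-measure at least $cK^{-N}$. On this set $w_{s_0}\ge L-C$. By Chebyshev's inequality,
\[
\int w_{s_0}(z,\eta)\rho_x(z)\,dz\ge L-C-C\big(K^N\Var_x(w_{s_0})(\eta)\big)^{1/2}.
\]
Integrate over those such $\eta$ which belong to $\cG$, and use $w\ge0$ for the others. With \eqref{Grho}, this gives
\[
G(s_0)\ge(1-3\delta-C/K)L-CK^{1+N/2}\sqrt L.
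\]

\emph{Step 3: transport to $y$.} Integrate \eqref{Gprime} over $[s_0,t]$. Using $v\le2r/t\le2A$ and \eqref{Grho}, we obtain
\[
\int w_t\,\rho_y\,d\mu\ge\Big(1-3\delta-\frac CK-\frac{CA}{K^2}\Big)L-CK^{1+N/2}\sqrt L-\frac{Cr^2}t.
\]
Choose first $K$ and then $L_0\ge20$ so large that the right side is at least $(1-4\delta)L=4L/5$. We have $w_t\le1$ where $U_t<e^{-L}$, and $w_t\le L+1$ everywhere. Hence $(\rho_y\mu)\{U_t\ge e^{-L}\}\ge4/5-1/L\ge3/4$.
\end{proof}

\begin{cor}\label{near}
Let $A\ge1$, $t\ge8$ and $r=|x-y|\le At$. If $f\in\cF_x$ and $g\in\cF_y$ both have $\mu$-integral at least $1-\delta$, then
\[
\langle f,Q_tg\rangle\ge c_A\,t^{-N/2}e^{-C_Ar^2/t}.
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{spread} at time $t/2$, to $f$ with the pair $(x,y)$ and to $g$ with the pair $(y,y)$. The two resulting sets intersect in a set of $\rho_y\mu$-measure at least $1/2$, and hence of $\mu$-measure at least $ct^{N/2}$. Integrate $Q_{t/2}f\cdot Q_{t/2}g$ over this set.
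\end{proof}

For $|x-y|\ge At$ we steer the solution by rapid loops. That oscillating controls produce the exponent $1+2H$ is the mechanism of \cite{BG24,BGW26}. Here the loops also return the hidden variables to their stationary law, which allows us to finish with Corollary \ref{near}.

\begin{prop}\label{far}
There is $A\ge1$ with the following property. Let $t\ge16$ and $r=|x-y|\ge At$, and let $f,g$ be bounded probability densities on $\ball(x,1)$ and $\ball(y,1)$ respectively. Then $\langle f,Q_tg\rangle\ge ce^{-C\Psi(t,r)}$ for all $n$ large enough in terms of $t$ and $r$.
\end{prop}

\begin{proof}
Put $T=t-8$, $m=\lceil2(r+1)/r_0\rceil$ and $\tau=T/m$. Then $\tau\le1/A$. Let $(X_0,Y_0)$ have law $f\mu$, so that $Y$ is stationary.

\emph{Step 1: a feedback control.} We construct an adapted path $h$, and the solution $\widetilde X$ started at $X_0$ and driven by $Z+h$, one interval $[i\tau,(i+1)\tau]$ at a time. Given $z=\widetilde X_{i\tau}$, choose measurably a minimizer of $|\Phi_1(z;\cdot)-y|$ in the compact set of loops of speed at most $\ell$. Let $h$ run through this loop in time $\tau$. By Lemma \ref{loops}, the minimum is at most $(|z-y|-r_0)^+$. We have $|h|\le\ell$, $|\dot h|\le\ell/\tau$ and $h_T=0$.

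By (R3) and \eqref{disp}, there is a nondecreasing function $\varpi$, with $\varpi(0+)=0$ and $\varpi(b)\le C(1+b^{\pv})$, such that $\Delta_i=|\widetilde X_{i\tau}-y|$ satisfies
\[
\Delta_{i+1}\le(\Delta_i-r_0)^++\ep_i,\qquad\ep_i=\varpi\big(\|\mathbf Z\|_{i\tau,(i+1)\tau}\big).
\]
The sequence $(\ep_i)$ is stationary. By the maximal ergodic inequality, the event
\[
\ep_{m-k}+\dots+\ep_{m-1}\le kr_0/2\qquad\text{for all }1\le k\le m
\]
has probability at least $1-2\E\ep_0/r_0$. By (R1), this is at least $1-\delta/2$ if $A$ is large.

On this event $\Delta_m\le1$. Indeed, if $\Delta_i>r_0$ for all $i<m$, then $\Delta_m\le r+1-mr_0/2\le0$. Otherwise let $m-k$ be the last index below $m$ with $\Delta_{m-k}\le r_0$. Then $\Delta_m\le kr_0/2-(k-1)r_0\le r_0/2$.

\emph{Step 2: the cost of the control.} Let $k\ge0$ satisfy $2^k\le1/\tau<2^{k+1}$, and assume $n>k$. Let $J=\{j:2^k\le\lambda_j<2^{k+1}\}$ and $c_J=\sum_{j\in J}c_j$. By \eqref{block}, $c_J\ge\kappa^2\tau^{2H}$. For $j\in J$ put
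\[
\widetilde Y^j=Y^j+\frac{\sqrt{c_j}}{c_J}\,h,\qquad\beta^j=\frac{\sqrt{c_j}}{c_J\sqrt{2\lambda_j}}\,(\dot h+\lambda_jh).
\]
For $j\notin J$ put $\widetilde Y^j=Y^j$ and $\beta^j=0$. Then $(\widetilde X,\widetilde Y)$ solves the equation for $(X,Y)$ with $W$ replaced by $W+\int_0^\cdot\beta\,ds$. Moreover $\widetilde Y_T=Y_T$, and
\[
\int_0^T|\beta|^2\,ds\le CT\tau^{-1-2H}=C\,\frac{m^{1+2H}}{T^{2H}}\le C\Psi(t,r).
\]
Let $\mathcal M=\exp(-\int_0^T\beta\,dW-\frac12\int_0^T|\beta|^2ds)$. By Girsanov's theorem, $(\widetilde X_T,Y_T)$ has law $(Q_Tf)\mu$ under $\mathcal M\,d\PP$. Since $\Psi(t,r)\ge1$, Chebyshev's inequality gives a constant $C_1$ such that $\mathcal M\ge e^{-C_1\Psi(t,r)}$ with probability at least $1-\delta/2$.

\emph{Step 3: conclusion.} Consider the law of $(\widetilde X_T,Y_T)$ under $\PP$, restricted to the event
\[
\{\Delta_m\le1\}\cap\{\mathcal M\ge e^{-C_1\Psi(t,r)}\}.
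\]
By Step 2, it has a density $\tilde f\le e^{C_1\Psi(t,r)}Q_Tf$ with respect to $\mu$. Its mass is at least $1-\delta$, and its $\eta$-marginal is dominated by $\gamma$. So $\tilde f\in\cF_y$, and Corollary \ref{near} gives
\[
\langle f,Q_tg\rangle=\langle Q_Tf,Q_8g\rangle\ge e^{-C_1\Psi(t,r)}\langle\tilde f,Q_8g\rangle\ge ce^{-C_1\Psi(t,r)}.\qedhere
\]
\end{proof}

\subsection{Return to fractional Brownian motion}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By self-similarity, the density for $V$ at time $t$ equals the density for $16^{-H}V$ at time $16t$. So it suffices to treat $t\ge16$.

Let $f,g$ be continuous probability densities supported in $\ball(x,1)$ and $\ball(y,1)$, and take $A$ from Proposition \ref{far}. For $r\le At$ we have $r^2/t\le A^{1-2H}\Psi(t,r)$. Hence Proposition \ref{upper}, Corollary \ref{near} and Proposition \ref{far} show that, for all large $n$,
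\[
\langle f,Q_tg\rangle=\int f(z)\,\E g(\vp_{0,t}(z))\,dz
\]
lies between the two bounds in \eqref{eq:main}, with $C$ independent of $n,f,g,t,x,y$. By (R1) and (R3), this quantity converges to $\iint f(z)p(t,z,z')g(z')\,dz'\,dz$.

The function $z\mapsto\int p(t,z,z')g(z')\,dz'$ is continuous, by continuity of the flow. So we may let $f$ concentrate at $x$. Since $p(t,x,\cdot)$ is continuous, we may then let $g$ concentrate at $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $t\ge1$ and $u=|x-y|/\sqrt t$, we have $\min(u^2,u^{1+2H})\le\Psi(t,|x-y|)\le u^2$. Therefore
\[
ct^{-N/2}e^{-Cu^2}\le p(t,x,y)\le Ct^{-N/2}e^{-cu}.
\]
The statements on moments and time integrals follow by integration. If $N\ge3$, then $\sum_k\PP(|X_k-x|\le k^{1/8})\le C\sum_kk^{-3N/8}<\infty$. By \eqref{disp}, the oscillation of $X$ on $[k,k+1]$ has moments of all orders, bounded in $k$. So it is almost surely smaller than $k^{1/9}$ for large $k$. The Borel--Cantelli lemma gives $|X_t|\to\infty$.
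\end{proof}

We end with the case where (A2) is replaced by the ellipticity assumption of \cite{GOT20a}. The bound $t^{-NH}$ then holds at all times, with a constant that does not involve derivatives of the vector fields. By Remark \ref{ex}, this exponent cannot be improved in general.

\begin{prop}\label{elliptic}
Let the $C_b^\infty$ vector fields satisfy {\rm(A1)} and $VV^*\ge\Lambda_1\mathrm{Id}$ with $\Lambda_1>0$, but not necessarily {\rm(A2)}. Then $p(t,x,y)\le C_{H,N}(\Lambda_1t^{2H})^{-N/2}$ for all $t>0$ and all $x,y$.
\end{prop}

\begin{proof}
By self-similarity we may take $t=1$. By \cite[Lemma 2.8]{GOT20a}, there is $a=a_H>0$ such that $\E(\int_0^1g\,dB^i)^2\ge a^2\int_0^1g^2\,ds$ for all step functions $g$. So on $[0,1]$ we may write $B=aW+B'$, where $W$ is a Brownian motion and $B'$ is an independent Gaussian process.

Let $B'_k$ be the dyadic linear interpolations of $B'$. The covariances of $B'$, and hence of $aW+B'_k$, have $\frac1{2H}$-variation at most $C|t-s|^{2H}$ on $[s,t]^2$ \cite[Chapter 15]{FV10}. As in (R1), the lifts of $aW+B'_k$ converge in law to that of $B$.

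Conditionally on $B'_k$, the solution driven by $aW+B'_k$ is a diffusion with generator $\frac{a^2}2\operatorname{div}(VV^*\nabla)+b(s,z)\cdot\nabla$, where $b$ is bounded and divergence free. The drift drops out of the $L^2$ energy identity, for this operator and for its adjoint. Nash's estimate \cite{Na58} therefore bounds the density at time $1$ by $C_N(a^2\Lambda_1)^{-N/2}$. Average over $B'_k$ and let $k\to\infty$.
\end{proof}

\end{document}
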